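# Derivation of the modified Gross-Pitaevskii equation to all orders in gradients, with Lee-Huang-Yang and phonon-memory corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a dilute Bose gas at zero temperature, driven from rest into an arbitrary smooth flow. From the order-parameter equation coupled to the Bogoliubov-de Gennes equations we derive the modified Gross-Pitaevskii equation to all orders in the ratio ε of the healing length to the scale of the flow, with a proved error bound at each order. The orders ε⁰ and ε² are local, and the first is the Lee-Huang-Yang term. At order ε⁴ the equation acquires a memory. We prove that the memory term is given by the renormalized stress tensor of a massless scalar field on the acoustic metric, and that no local equation can reproduce it.

## 1. Introduction

Bogoliubov's theory of 1947 describes a weakly interacting Bose gas as a condensate dressed by zero-point motion [1]. Ten years later Lee, Huang and Yang (LHY) found the energy of this motion in a uniform gas [2], and in 1961 Gross and Pitaevskii gave the mean-field equation of a non-uniform one [3]. The LHY formula is now a theorem [4]. Its local version, added to the Gross-Pitaevskii equation, is the standard model of quantum droplets [5].

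Salasnich derived this modified equation for stationary states by treating the Bogoliubov-de Gennes equations semiclassically and dropping the gradients of the order parameter [6]. This is the zeroth order in ε = ξ/R, where ξ is the healing length and R is the scale of the inhomogeneity. Braaten and Nieto had obtained the order ε² for the ground state, and found that the local expansion breaks down at order ε⁴ [7]. Andersen and Braaten included steady currents, counting the velocity as a gradient [8].

For time-dependent flows, symmetry fixes the form of the second-order terms but not their coefficients [9]. The effect of long-wavelength phonons has been modelled by quantum field theory on the acoustic metric [10–12]. Schützhold, Uhlmann, Xu and Fischer showed, however, that the stress tensor of that theory does not suffice to determine the force on a real condensate [13]. To our knowledge, no closed equation beyond order ε², and no error bound, has been derived for time-dependent flows.

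Here we derive the complete expansion in ε and prove that it is asymptotic. The flow may have large amplitude and may be supersonic. Each order consists of local terms, computed by an algebraic recursion, and a nonlocal term, computed from the sound-wave equation. We identify the first nonlocal term with the covariant phonon stress tensor, which shows exactly what the acoustic model captures and what it misses.

## 2. Bosonic field theory and slowly varying flows

We set the atomic mass to one. The field operator obeys

$$i\hbar\partial_t\hat\psi=\Big[-\frac{\hbar^2}{2}\nabla^2+U(\mathbf x,t)\Big]\hat\psi+g\,\hat\psi^\dagger\hat\psi\hat\psi,\qquad g=4\pi\hbar^2a_s .$$

Write $\hat\psi=\psi+\hat\eta$ with $\psi=\langle\hat\psi\rangle$, and let $\tilde n=\langle\hat\eta^\dagger\hat\eta\rangle$ and $\tilde m=\langle\hat\eta\hat\eta\rangle$. To first order in $\sqrt{na_s^3}$,

$$i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2}\nabla^2+U+g|\psi|^2+2g\tilde n\Big]\psi+g\tilde m\,\psi^*,\tag{1}$$

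$$i\hbar\partial_t\hat\eta=\Big[-\frac{\hbar^2}{2}\nabla^2+U+2g|\psi_0|^2\Big]\hat\eta+g\psi_0^2\,\hat\eta^\dagger ,\tag{2}$$

where $\psi_0=\sqrt n\,e^{iS/\hbar}$ solves the Gross-Pitaevskii equation. This is the time-dependent form of the starting point of Ref. [6]. We treat Eq. (1) to first order in $\tilde n$ and $\tilde m$, and make no further uncontrolled approximation.

Averages at coincident points are defined by their finite part, denoted Pf. This is the constant term, as $k_c\to\infty$, of the integral $\int_k=\int d^3k/(2\pi)^3$ of the Wigner function over $|\mathbf k|<k_c$. A continuous kernel contributes its diagonal value. The prescription agrees with the dimensional regularization of Refs. [6,8].

We use the notation

$$\mathbf v=\nabla S,\qquad \mu=c^2=gn,\qquad D_t=\partial_t+\mathbf v\cdot\nabla,\qquad \Lambda_{ij}=\partial_iv_j=\sigma_{ij}+\tfrac13\Theta\,\delta_{ij},$$

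with $\sigma$ traceless. The continuity equation reads $D_t\mu=-\mu\Theta$. We measure lengths in units of $R$ and velocities in units of the initial sound speed. Since $\xi=\hbar/c$, **in these units $\hbar$ is the small parameter ε**.

**Assumption.** The functions $\log\mu$ and $\mathbf v$ are bounded, with all their derivatives, on $\mathbb R^3\times(-\infty,t_1]$. For $t\le0$ the gas is uniform, at rest and in its ground state.

Any such pair with potential velocity that obeys the continuity equation is a Gross-Pitaevskii flow for a suitable $U$. The constants below depend only on $t_1$, on the order considered and on these bounds. The flow may therefore depend on $\hbar$, provided the bounds do not.

## 3. Quantum fluctuations and their stress tensor

Put $\hat\eta=\psi_0(u/2+i\phi/\hbar)$ with $u$ and $\phi$ Hermitian. Then $[u(\mathbf x),\phi(\mathbf y)]=i\hbar\,\delta(\mathbf x-\mathbf y)/n$, and Eq. (2) becomes

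$$D_tu=L\phi,\qquad D_t\phi=-\Big(\mu+\frac{\hbar^2}{4}L\Big)u,\qquad L=-\frac1n\nabla\cdot n\nabla .\tag{3}$$

As in Refs. [7,13], we work with the total density and current. A classical field obeys

$$\partial_tn+\nabla\cdot\mathbf j=0,\qquad \partial_t\mathbf j+\nabla\cdot\mathcal G(n,\mathbf j)=-n\nabla U,$$

$$\mathcal G=\frac{\mathbf j\otimes\mathbf j}{n}+\frac{\hbar^2}{4}\Big(\frac{\nabla n\otimes\nabla n}{n}-\nabla\otimes\nabla n\Big)+\frac{gn^2}{2}\mathbb 1 .$$

The correction in Eq. (1) is the average of the second-order term in the expansion of the field equation around $\psi_0$. We expand the conservation laws to the same order. The first-order changes are $\delta n=nu$ and $\delta\mathbf j=nu\mathbf v+n\nabla\phi$. Terms linear in the second-order changes only shift the arguments of $\mathcal G$ to the mean density and current. These mean values therefore obey

$$\partial_tn+\nabla\cdot\mathbf j=0,\qquad \partial_t\mathbf j+\nabla\cdot\big[\mathcal G(n,\mathbf j)+\Pi\big]=-n\nabla U,\tag{4}$$

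where the Hessian of $\mathcal G$ gives

$$\Pi=n\langle\nabla\phi\otimes\nabla\phi\rangle+\frac{\hbar^2n}{4}\langle\nabla u\otimes\nabla u\rangle+\frac{n\mu}{2}\langle u^2\rangle\,\mathbb 1 .\tag{5}$$

In $\Pi$ the difference between the mean fields and the Gross-Pitaevskii fields is of higher order in $\sqrt{na_s^3}$. The derivation uses only the product rule for averages, which is justified by property (c) below. Operator ordering is immaterial, because derivatives of a delta function have zero finite part.

It remains to compute $\Pi$.

## 4. Bogoliubov-de Gennes equations beyond the semiclassical approximation

Let $z=\sqrt n\,(u,\phi)^T$, and write its symmetrized equal-time covariance as $\frac\hbar2\Gamma$. Equation (3) gives

$$\partial_t\Gamma=(\mathcal A-\mathcal V)\Gamma+\Gamma(\mathcal A-\mathcal V)^T,\qquad 
\mathcal A=\begin{pmatrix}0&K\\-\mu-\hbar^2K/4&0\end{pmatrix},\tag{6}$$

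with $K=-\nabla^2+Q$, $Q=\nabla^2\sqrt n/\sqrt n$ and $\mathcal V=\mathbf v\cdot\nabla+\Theta/2$.

We represent operators by their Weyl symbols, which are functions of $(\mathbf x,\mathbf k)$, and denote the Moyal product by $\#$. The symbols of $K$ and $\mathcal V$ are $k^2+Q$ and $i\mathbf v\cdot\mathbf k$. With $\mathbf b=\nabla n/2n$, Eq. (5) reads $\Pi=\hbar\,\mathrm{Pf}\!\int_k\pi$, where

$$\pi_{ij}=\frac12(k+ib)_{(i}\#\Big(\Gamma_{22}+\frac{\hbar^2}{4}\Gamma_{11}\Big)\#(k-ib)_{j)}+\frac\mu4\Gamma_{11}\delta_{ij}.\tag{7}$$

Define

$$M=\mu+\frac{\hbar^2k^2}{4},\qquad \omega=|\mathbf k|\sqrt M,\qquad Z=\frac{|\mathbf k|}{\sqrt M}.$$

The semiclassical approximation of Ref. [6] is $\Gamma\simeq\Gamma_0=\mathrm{diag}(Z,1/Z)$.

To go further, set $J=\Gamma\Omega$ with $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Equation (6) and the purity of the state become

$$\partial_tJ=[\mathcal A-\mathcal V,J]_\#,\qquad J\#J=-1 .\tag{8}$$

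For $\mathbf k\neq0$ we seek a formal series $J=\sum_rJ_r$, where $J_r=\Gamma_r\Omega$ contains exactly $r$ space or time derivatives of the flow. The part of $\mathcal A$ without derivatives is $\omega J_0$. The construction is that of superadiabatic projectors [14]; a related one produces Hadamard states in curved spacetime [15].

Suppose that $J^<=J_0+\dots+J_{r-1}$ solves Eq. (8) below order $r$. Define

$$Y=J^<\#J^<+1,\qquad E=[\mathcal A-\mathcal V,J^<]_\#-\partial_tJ^<,$$

and let $Y_r$ and $E_r$ be their parts of order $r$. The next term must satisfy

$$J_0J_r+J_rJ_0=-Y_r,\qquad \omega[J_0,J_r]=-E_r .$$

The identity $[J^<,Y]_\#=0$ shows that $Y_r$ commutes with $J_0$. The identity

$$J^<\#E+E\#J^<=[\mathcal A-\mathcal V,Y]_\#-\partial_tY$$

then shows that $E_r$ anticommutes with $J_0$. Since $J_0^2=-1$, the two conditions have the unique solution

$$J_r=\frac12J_0\Big(Y_r+\frac{E_r}{\omega}\Big).\tag{9}$$

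Let $\pi_r$ be the corresponding part of Eq. (7) with $r$ derivatives. We need four properties.

**(a) Locality.** By induction, $J_r$ is a polynomial in $\mathbf k$, $\hbar^2$, $\mu^{\pm1}$ and derivatives of the flow, divided by an odd power of $\omega$. The undifferentiated velocity occurs only through $D_t$, because the first-order part of $\partial_t+[\mathcal V,\cdot]_\#$ is $D_t-(\Lambda\mathbf k)\cdot\partial_{\mathbf k}$.

**(b) Size and scaling.** The entries of $J_r$ are bounded by $C|\mathbf k|^{-r}$ times those of $\begin{pmatrix}1&Z\\1/Z&1\end{pmatrix}$. Each $\mathbf k$-derivative gains $1/|\mathbf k|$, each $\hbar^2$-derivative costs at most $k^2$, and space and time derivatives cost nothing.

This also follows by induction. Matrix products preserve the pattern, and $\mathcal A/\omega$ has it. In Eq. (9) each new derivative of the flow comes with a $\mathbf k$-derivative or with $1/\omega\le C/|\mathbf k|$, while $Q$ is of relative size $1/k^2$. The same counting, applied to the scaling $(\mathbf k,\hbar)\to(\lambda\mathbf k,\hbar/\lambda)$, gives

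$$\pi_r=|\mathbf k|^{1-r}f_r(\hbar^2k^2,\hat{\mathbf k}),\tag{10}$$

where $f_r$ is analytic in its first argument near zero.

**(c) Large momenta.** At fixed $\hbar>0$ one has $\omega=\frac12\hbar k^2(1+4\mu/\hbar^2k^2)^{1/2}$. By (a), a term of degree $d$ in the large-$k$ expansion therefore has parity $(-1)^d$. Terms of degree $-3$ integrate to zero over spheres, so there is no ultraviolet logarithm. Terms of degree $-2$ have zero flux through spheres, so $\mathrm{Pf}\!\int_k\partial_{\mathbf k}(\cdots)=0$. Moyal corrections are total $\mathbf k$-derivatives, so smooth functions can be moved in and out of averages and the product rule holds. Section 5 shows that the exact symbol has the same large-$k$ expansion.

**(d) Parity.** Equation (3) is invariant under $(\mathbf x,t,\phi)\to(-\mathbf x,-t,-\phi)$ with $\mathbf v$ unchanged. This reverses $\mathbf k$ and every derivative. By uniqueness, $\pi_r(-\mathbf k)=(-1)^r\pi_r(\mathbf k)$, so odd orders do not contribute to $\Pi$.

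## 5. Long-wavelength remainder and expansion to all orders

By Eq. (10), $\int_k\pi_r$ can diverge at small $k$ when $r\ge4$. This is the breakdown found in Ref. [7]. We therefore use the series only for wavelengths shorter than $R$, and treat the rest exactly.

Let $\zeta(\mathbf k)$ be smooth and radial, equal to 0 for $|\mathbf k|\le\frac12$ and to 1 for $|\mathbf k|\ge1$. For a large integer $r_0$ write

$$\Gamma=\Gamma^{\rm app}+W,\qquad \text{with }\Gamma^{\rm app}\text{ the operator of symbol }\ \zeta\sum_{r<r_0}\Gamma_r .$$

Let $S^d$ be the class of symbols with $|\partial_x^\alpha\partial_k^\beta a|\le C_{\alpha\beta}(1+|\mathbf k|)^{d-|\beta|}$, uniformly in $t$ and $0\le\hbar\le1$. We use two standard facts [16]:

- The Moyal series of symbols in $S^d$ and $S^{d'}$, cut after $j$ terms, has a remainder in $S^{d+d'-j}$.
- A symbol in $S^{-2s}$ defines a bounded operator from $H^{-s}$ to $H^s$.

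By (b), $\zeta\Gamma_r\in S^{1-r}$. Insert $\Gamma^{\rm app}$ into Eq. (6). Terms with fewer than $r_0$ derivatives cancel unless $\zeta$ is differentiated, and those have compact support in $\mathbf k$. Hence $W$ solves Eq. (6) with a source $\mathcal S$, and

$$\partial_{\hbar^2}^{\,l}\mathcal S\in S^{3-r_0+2l},\qquad W(0)=(1-\zeta)\Gamma_0 .\tag{11}$$

Next we bound the evolution uniformly in $\hbar$, by an energy method like that of Ref. [17]. For a classical solution of Eq. (3) set

$$\mathcal E_s=\sum_{|\alpha|\le s}\int\mu\Big[|\nabla\partial^\alpha\phi|^2+\mu(\partial^\alpha u)^2+\frac{\hbar^2}{4}|\nabla\partial^\alpha u|^2\Big]d^3x .$$

Since $L$ is symmetric with weight $\mu$,

$$\frac{d\mathcal E_0}{dt}=-\int\mu\Big[2\Lambda:\Big(\nabla\phi\otimes\nabla\phi+\frac{\hbar^2}{4}\nabla u\otimes\nabla u\Big)+\mu\Theta u^2\Big]d^3x\le C\mathcal E_0 .$$

Because $L=-\nabla^2-2\mathbf b\cdot\nabla$, the pair $(\partial^\alpha u,\partial^\alpha\phi)$ solves Eq. (3) with sources

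$$s_u=-[\partial^\alpha,\mathbf v]\cdot\nabla u-2[\partial^\alpha,\mathbf b]\cdot\nabla\phi,$$

$$s_\phi=-[\partial^\alpha,\mathbf v]\cdot\nabla\phi-[\partial^\alpha,\mu]u+\frac{\hbar^2}{2}[\partial^\alpha,\mathbf b]\cdot\nabla u .$$

Each commutator has order at most $s-1$. Thus, in $L^2$ norms,

$$\|s_u\|+\hbar\|\nabla s_u\|+\|\nabla s_\phi\|\le C\sqrt{\mathcal E_s},$$

and Grönwall's inequality gives $\mathcal E_s(t)\le C\mathcal E_s(t')$.

Let $\mathcal H_s$ be the space with norm $\|u\|_{H^s}+\|\nabla\phi\|_{H^s}$. We have shown that the propagator $\mathcal U(t,t')$ of Eq. (3) maps $\mathcal H_{s+1}$ to $\mathcal H_s$ uniformly in $\hbar$. Its generator is affine in $\hbar^2$, and the coefficient of $\hbar^2$ maps $\mathcal H_{s+3}$ to $\mathcal H_s$. By Duhamel's formula, $\mathcal U$ has a Taylor expansion in $\hbar^2$ to any order, with a finite loss of derivatives.

Divide $W$ and $\mathcal S$ by $\sqrt\mu$ on both sides, so that they refer to $(u,\phi)$. Then

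$$W(t)=\mathcal U(t,0)W(0)\,\mathcal U(t,0)^T+\int_0^t\mathcal U(t,t')\mathcal S(t')\,\mathcal U(t,t')^Tdt' .$$

For any $s$ and $r_0$ large enough, Eq. (11) makes $\mathcal S$ and $W(0)$ bounded from the dual space $\mathcal H_s^*$ to $\mathcal H_s$, together with any given number of $\hbar^2$-derivatives. The $1/|\mathbf k|$ singularity of $W_{22}(0)$ is harmless, because the norm contains only $\nabla\phi$.

Hence $W$ has a Taylor expansion in $\hbar^2$, to any prescribed order, as an operator from $\mathcal H_s^*$ to $\mathcal H_s$. By Sobolev's inequality, point values of $u$, $\nabla\phi$ and their derivatives belong to $\mathcal H_s^*$ for large $s$, uniformly in $\mathbf x$. So **the contribution of $W$ to $\Pi/\hbar$ has a uniform Taylor expansion in $\hbar^2$.** The same holds for the terms of Eq. (7) in which $\zeta$ is differentiated or which have at least $r_0$ derivatives.

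Let $\Gamma^{[l]}$ be the coefficient of $\hbar^{2l}$ in $\Gamma^{\rm app}+W$, and write $\mathcal A=\mathcal A^{[0]}+\hbar^2\mathcal A^{[1]}$. Then

$$\partial_t\Gamma^{[l]}=(\mathcal A^{[0]}-\mathcal V)\Gamma^{[l]}+\Gamma^{[l]}(\mathcal A^{[0]}-\mathcal V)^T+\mathcal A^{[1]}\Gamma^{[l-1]}+\Gamma^{[l-1]}\mathcal A^{[1]T},\tag{12}$$

with $\Gamma^{[-1]}=0$ and with the Taylor coefficients of $\Gamma_0$ as initial data. These are sound-wave equations which contain neither $\hbar$, $\zeta$ nor $r_0$. Let $\pi^{[l]}$ be the corresponding coefficient in Eq. (7).

It remains to integrate the local terms. Let $F_r(s)=\sum_lF_{r,l}s^l$ be the angular integral of $f_r/(2\pi)^3$. The term $\zeta\pi_r$ contributes $\hbar I_r$ to $\Pi$, with

$$I_r=\mathrm{Pf}\int_0^\infty\zeta(k)\,k^{3-r}F_r(\hbar^2k^2)\,dk .$$

On $k<1$ we expand $F_r$. On $k>1$ we substitute $\kappa=\hbar k$, which by (c) does not alter the finite part, and write $\int_\hbar^\infty=\int_0^\infty-\int_0^\hbar$. Here we also take finite parts at $\kappa=0$.

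Now $\mathrm{Pf}\int_0^\hbar\kappa^qd\kappa$ equals $\hbar^{q+1}/(q+1)$, or $\log\hbar$ if $q=-1$. Likewise $\mathrm{Pf}\int_1^\infty k^qdk$ equals $-1/(q+1)$, or 0 if $q=-1$. For small $\hbar$ we obtain the convergent series

$$I_r=\hbar^{r-4}C_r+\sum_{l\ge0}\hbar^{2l}F_{r,l}\Big[\mathrm{Pf}\int_0^\infty\zeta\,k^{3-r+2l}dk+\delta_{r,4+2l}\log\frac1\hbar\Big],$$

where $C_r=\mathrm{Pf}\int_0^\infty\kappa^{3-r}F_r(\kappa^2)\,d\kappa$. Summed over $r$, the integrals in brackets combine with the Taylor coefficients of the remainder to give $\mathrm{Pf}\!\int_k\pi^{[l]}$. This proves the following result.

**Theorem.** *Under the Assumption, for every integer $p\ge1$, as $\hbar\to0$,*

$$\boxed{\;\Pi=\sum_{j=0}^{p}\hbar^{2j-3}C_{2j}+\sum_{l=0}^{p-2}\hbar^{2l+1}\Big(B_l\log\frac1\hbar+\mathcal N_l\Big)+O\Big(\hbar^{2p-1}\log\frac1\hbar\Big)\;}\tag{13}$$

*uniformly on $\mathbb R^3\times[0,t_1]$, together with any fixed number of spatial derivatives. The tensors $C_r$ and $B_l=F_{4+2l,l}$ are local and are given by the recursion (9). The tensors $\mathcal N_l=\mathrm{Pf}\!\int_k\pi^{[l]}$ are given by the wave equations (12).*

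Relative to the leading term the error is $O(\varepsilon^{2p+2}\log(1/\varepsilon))$. The split into $C_r$ and $\mathcal N_l$ is a rigorous instance of the method of regions [18].

## 6. Phonon memory and generalized Gross-Pitaevskii equation

We now evaluate the first three orders. With $x=\hbar k/2c$, the radial integrals of the first two are Beta functions:

$$\mathrm{Pf}\int_0^\infty x^q(1+x^2)^{-a}dx=\tfrac12B\Big(\tfrac{q+1}2,\,a-\tfrac{q+1}2\Big).$$

**Order ε⁰.** The angular average of $\pi_0$ is $\omega(\frac13+\frac{\mu}{12M})\mathbb 1$. Hence $\hbar^{-3}C_0=P_{\rm LHY}\mathbb 1$, with

$$P_{\rm LHY}=\frac{12}{5}\mu\nu,\qquad \nu=\frac{c^3}{3\pi^2\hbar^3}=\frac{8n}{3}\sqrt{\frac{na_s^3}{\pi}} .$$

Here $\nu$ is the Bogoliubov depletion. Since $\nabla P_{\rm LHY}=n\nabla(4g\nu)$, this is the LHY term of Ref. [6], expressed through the total density.

**Order ε².** By (a) and reflection symmetry, $C_2$ is a sum of two parts. One is built from two gradients of $n$, and the other from $\Lambda$ and $D_t\Lambda$. Mixed terms such as $\nabla\Theta$ or $\Lambda\nabla n$ have an odd number of indices and cannot occur. Each part is local, so it may be evaluated on any convenient flow.

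By the uniqueness of Eq. (9), the first part is the second-order term of a static ground state. Its force density is known [7,8] to be $-n\nabla(\delta E_2/\delta n)$, with

$$E_2=-\frac{17\hbar^2}{96}\int\nu\,\frac{|\nabla n|^2}{n^2}\,d^3x .\tag{14}$$

For the second part take $\mathbf v=\Lambda(t)\mathbf x$ and $n=n(t)$. Write $\Gamma_{11}=Z(1+\alpha)$, $\Gamma_{22}=(1+\beta)/Z$, $\Gamma_{12}=q$ and $y=\log Z$. Along $\dot{\mathbf k}=-\Lambda\mathbf k$, Eq. (8) gives

$$\dot\Gamma_{11}=2k^2q,\qquad \dot q=\omega(\beta-\alpha),\qquad(1+\alpha)(1+\beta)=1+q^2,\tag{15}$$

and the driving term is

$$\dot y=\frac\mu M\Big(\frac\Theta2-\hat{\mathbf k}\cdot\Lambda\hat{\mathbf k}\Big).$$

Therefore $q_1=\dot y/2\omega$, $\ \alpha_2+\beta_2=q_1^2$ and $\beta_2-\alpha_2=\dot q_1/\omega$.

A virtual strain $e(t)$ gives $\delta\mathbf k=-e\mathbf k$ and $\delta\mu=-\mu\,\mathrm{tr}\,e$, and preserves $d^3k/n$. By Eq. (7),

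$$\Pi:e=-\frac\hbar4\int_k\big[\Gamma_{11}\delta M+\Gamma_{22}\,\delta(k^2)\big].$$

At second order the integrand is $-\frac\hbar4(q_1^2\delta\omega+\dot q_1\delta y)$. Up to a time derivative this equals $\delta(\hbar\dot y^2/16\omega)$. The stress thus derives from the Lagrangian density

$$\mathcal L=\int_k\frac{\hbar\dot y^2}{16\omega}=\frac\gamma8\,\Sigma:\Lambda,\qquad \Sigma=\frac{\Theta}{36}\mathbb 1+\frac{2}{15}\sigma,\qquad\gamma=\nu\xi^2=\frac{c}{3\pi^2\hbar}.$$

Here $\Sigma$ is the angular average of $(\Theta/2-\hat{\mathbf k}\cdot\Lambda\hat{\mathbf k})(\mathbb 1/2-\hat{\mathbf k}\otimes\hat{\mathbf k})$, and we used $\int_k(\mu/M)^2/\omega=2\gamma/\hbar$. Varying $\int dt\,\mathcal L/n$, with $\delta\Lambda=\dot e$ and $\gamma/n\propto n^{-1/2}$, gives

$$\Pi^{\rm kin}=-\frac n4D_t\Big(\frac{\gamma\Sigma}{n}\Big)+\frac{\gamma}{16}(\Sigma:\Lambda)\,\mathbb 1 .\tag{16}$$

**Order ε⁴.** Without its $\hbar^2$ term, Eq. (3) reduces to

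$$\partial_t(D_t\phi)+\nabla\cdot(\mathbf vD_t\phi)=\nabla\cdot(c^2\nabla\phi).$$

This is the massless wave equation on the acoustic metric [10]

$$\mathfrak g=c\,\big[-c^2dt^2+|d\mathbf x-\mathbf v\,dt|^2\big].$$

Thus $\Gamma^{[0]}$ describes a canonical scalar field $\chi=\phi/\sqrt g$ on this spacetime, starting in the Minkowski vacuum. Its stress (5) is $c^2\nabla\chi\otimes\nabla\chi+\frac12(D_t\chi)^2\mathbb 1$. In terms of the covariant stress tensor $T_{\alpha\beta}$ of $\chi$, and with $V=(1,\mathbf v)$, this equals

$$\Pi^{\rm ph}_{ij}=c^2T_{ij}+\frac14\delta_{ij}\big(3T_{\alpha\beta}V^\alpha V^\beta-c^2T_{ll}\big).\tag{17}$$

We use the following known facts.

- A state which is initially the Minkowski vacuum remains of Hadamard form [19]. Its symmetrized two-point function is $h_1/d^2+h_2\log(d^2/\ell^2)$ plus a regular function. Here $d$ is the geodesic distance, $\ell$ is an arbitrary length, and $h_1,h_2$ have local Taylor coefficients.
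- The renormalized $T_{\alpha\beta}$ is the classical bilinear form applied to the regular part, plus a local curvature term [20].

From now on $\Pi^{\rm ph}$ denotes Eq. (17) with this renormalized tensor.

At equal times and separation $\mathbf r$, the singular part contributes to the stress terms of the form $|\mathbf r|^j$ and $|\mathbf r|^j\log(cr^2/\ell^2)$, with local angular coefficients. Under the momentum cutoff, the terms with $j<0$ have no finite part and those with $j>0$ vanish as $k_c\to\infty$. The terms with $j=0$ give local constants and a multiple of $\log(k_c\ell/\sqrt c)$. That multiple is $B_0$, the coefficient of $\log k_c$ in $\int_k\pi^{[0]}$. Therefore

$$\mathcal N_0=\Pi^{\rm ph}/\hbar+B_0\log(\ell/\sqrt c)+\text{local terms without logarithms}.$$

Since $\kappa$ enters $F_4$ through $\kappa/c$, we also have $C_4=B_0\log c$ plus such terms. At each point choose $\ell=\hbar/\sqrt c$, which is the healing length measured in the metric $\mathfrak g$. All explicit logarithms then cancel, and

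$$\hbar\Big(C_4+B_0\log\frac1\hbar+\mathcal N_0\Big)=\Pi^{\rm ph}+\Pi^{\rm loc}.\tag{18}$$

By dimensional analysis, $\Pi^{\rm loc}$ is $\hbar/c^3$ times a polynomial with numerical coefficients in $D_t$ and $c\nabla$ derivatives of the flow, of total order four. **All the nonlocality of the order ε⁴ is carried by the covariant phonon stress tensor.** What the acoustic model misses through this order is purely local.

The known dependence of $T_{\alpha\beta}$ on $\ell$ [20,21] shows that the logarithmic term in Eq. (13) at this order derives from the action

$$\frac{\hbar\log(1/\varepsilon)}{1920\pi^2}\int\sqrt{-\mathfrak g}\,\big(\mathcal R^2+2\mathcal R_{\alpha\beta}\mathcal R^{\alpha\beta}\big)\,d^3x\,dt,\tag{19}$$

where $\mathcal R_{\alpha\beta}$ and $\mathcal R$ are the Ricci tensor and scalar of $\mathfrak g$.

**The modified equation.** Following the use of a vector potential in current-density functional theory [22], introduce $\Phi$ and $\mathbf w$ with $n=|\Phi|^2$ and $n\mathbf v=\mathrm{Re}\,\Phi^*(-i\hbar\nabla+\mathbf w)\Phi$. Here $n$ and $n\mathbf v$ are the total density and current. The Madelung transformation shows that Eq. (4) is equivalent to

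$$i\hbar\partial_t\Phi=\Big[\frac{(-i\hbar\nabla+\mathbf w)^2}{2}-\mathbf v\cdot\mathbf w+U+g|\Phi|^2+\frac{32g}{3}\sqrt{\frac{a_s^3}{\pi}}\,|\Phi|^3\Big]\Phi,\tag{20}$$

$$D_tw_i+w_j\partial_iv_j=-\frac1n\partial_j\big(\Pi_{ij}-P_{\rm LHY}\delta_{ij}\big),\tag{21}$$

with $\mathbf w=0$ initially. Setting $\mathbf w=0$ at all times gives the usual modified equation. Equation (13) gives the right side of Eq. (21) to any order. For $p=2$ it is

$$-\nabla\frac{\delta E_2}{\delta n}-\frac1n\nabla\cdot\big(\Pi^{\rm kin}+\Pi^{\rm loc}+\Pi^{\rm ph}\big),\tag{22}$$

with an error $O(\varepsilon^6\log(1/\varepsilon))$ relative to the scale of the LHY force.

**The uniform case.** For a weak homogeneous strain the whole order ε⁴ can be written in closed form. Linearizing Eq. (15) gives $\beta=-\alpha$ and $\ddot\alpha+4\omega^2\alpha=-\ddot y$. By Eq. (7),

$$\Pi-P_{\rm LHY}\mathbb 1=-\frac\hbar2\int_0^tdt'\,\Sigma(t')\int_k\frac{\mu^2}{M^2}\,\omega\cos2\omega(t-t').$$

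In the Laplace variable $s$, use

$$\frac{\omega s}{s^2+4\omega^2}=\frac{s}{4\omega}-\frac{s^3}{4\omega(s^2+4\omega^2)}.$$

The first term reproduces Eq. (16). For $\hbar s\ll\mu$, the second gives

$$\frac{\hbar s^3\,\Sigma}{64\pi^2c^3}\Big[\log\frac{8\mu}{\hbar s}-\frac{23}{15}\Big],$$

because $\int_\delta^\infty dx\,x^{-1}(1+x^2)^{-7/2}=\log(2/\delta)-1-\frac13-\frac15+o(1)$. In the time domain,

$$\Pi^{\rm loc}+\Pi^{\rm ph}=\frac{\hbar}{64\pi^2c^3}\int_0^t\frac{d^4\Sigma}{dt'^4}\log\frac{t-t'}{t_0}\,dt',\qquad t_0=\frac{\hbar}{8\mu}e^{23/15-\gamma_E},\tag{23}$$

where $\gamma_E$ is Euler's constant. The logarithm in Eq. (13) is therefore really present. Equation (23) also checks Eq. (19), since for these flows $\mathcal R^2+2\mathcal R_{\alpha\beta}\mathcal R^{\alpha\beta}=15\,\dot\Sigma:\dot\Lambda$ to lowest order at $c=1$.

**The memory cannot be removed.** After the strain has stopped, four integrations by parts turn Eq. (23) into

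$$-\frac{3\hbar}{32\pi^2c^3}\int\frac{\Sigma(t')}{(t-t')^4}\,dt' .$$

Now take $\mathbf v=\dot h(t)\nabla S_0$. Let $h\ge0$ be a small smooth pulse, and let $S_0$ have compact support and equal $x_1^3/6$ in a large ball. This flow satisfies the Assumption and retraces itself, so after the pulse it is exactly uniform and at rest.

Sound has finite speed, so at order ε⁴ only the ball affects the origin. By parity, the cubic part of $S_0$ about any point does not contribute linearly to the stress at that point. The homogeneous formula thus applies locally, with $\Lambda_{11}=\dot h\,x_1$ and $\Sigma_{11}=\frac7{60}\Lambda_{11}$. To first order in $h$, the force density at the origin after the pulse is

$$-\partial_j\Pi_{1j}=-\frac{7\hbar}{160\pi^2c^3}\int\frac{h(t')}{(t-t')^5}\,dt'\neq0 .$$

Any force built from the instantaneous density, velocity and their derivatives would equal that of the undisturbed gas, which is zero. Hence **no modified Gross-Pitaevskii equation without memory is accurate at order ε⁴.**

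## 7. Conclusions

The modified Gross-Pitaevskii equation with LHY correction is the first term of a complete asymptotic expansion, Eq. (13), which holds for time-dependent flows of arbitrary amplitude. The order ε² is the last local one. Equations (20)–(22) give the next order, in which the condensate is coupled to the quantum stress of its own sound field.

Several limits should be stated.

- The error bound concerns the expansion in ε of the one-loop equations (1) and (2). We do not estimate higher orders in $\sqrt{na_s^3}$. Many-body bounds for trapped gases in the Gross-Pitaevskii regime can be found in Ref. [23].
- The proof covers hydrodynamic times, densities bounded away from zero, and states prepared from a uniform gas. It does not cover the edge of a trapped cloud or a vortex core.
- The polynomial $\Pi^{\rm loc}$ is fixed by Eqs. (9) and (18), but we have evaluated the order ε⁴ in closed form only for weak homogeneous strain.

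The method needs only a uniform energy estimate and separated positive and negative frequency branches. It would be natural to apply it next to Bose-Bose mixtures and dipolar droplets.
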